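# A lower bound for the renormalized Nelson model by completing squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the renormalized $N$-particle Nelson Hamiltonian is bounded below by $-(16\pi)^2\alpha^2N^3$. The bound holds for every coupling $\alpha$, every $N$ and every boson mass $\mu\ge0$, uniformly in the ultraviolet cutoff. The proof completes two squares and estimates the remainder by the Cauchy–Schwarz inequality. It uses neither path integrals nor a dressing transformation.

## 1. The result

Fix $\alpha\ge0$, $\mu\ge0$, $N\ge1$ and $0\le\Lambda<\infty$. **All functions of the boson momenta $k,l\in\mathbb R^3$, and all integrals over them, are restricted to the ball of radius $\Lambda$.** For $x=(x_1,\dots,x_N)\in\mathbb R^{3N}$ put
$$
\omega(k)=\sqrt{k^2+\mu^2},\qquad v=\sqrt{\alpha/\omega},\qquad \rho(k)=\sum_{j=1}^Ne^{-ik\cdot x_j}.
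$$
On the bosonic Fock space $\mathcal F$ over $L^2(\mathbb R^3)$, write
$$
a(f)=\int\overline{f(k)}\,a_k\,dk,\qquad \Phi(f)=a(f)+a(f)^*,\qquad H_{\rm f}=\int\omega\,a_k^*a_k\,dk.
$$
The Nelson Hamiltonian on $L^2(\mathbb R^{3N};\mathcal F)$ and its counterterm are
$$
H=-\frac12\sum_{j=1}^N\Delta_j+H_{\rm f}+\Phi(v\rho),\qquad Q=N\int\frac{v^2}{\omega+k^2/2}\,dk.
$$
Since $v,\,v/\sqrt\omega\in L^2$, the Kato–Rellich theorem shows that $H$ is self-adjoint. A core $\mathcal D$ is spanned by the products of a function in $C_c^\infty(\mathbb R^{3N})$ and a finite-particle vector.

We need one numerical constant:
$$
c=\int_0^\infty\frac{|\varphi(r)|}{r}\,dr,\qquad \varphi(r)=\int_0^1t\sin(rt)\,dt=\frac{\sin r-r\cos r}{r^2}.
$$
The two formulas for $\varphi$ give $|\varphi(r)|\le\min(r/3,\,2/r)$. Splitting the integral at $r=3$ gives $c\le5/3$.

**Theorem.** *For all $\alpha,\mu,N,\Lambda$ as above,*
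$$
H+Q\ \ge\ -(8\pi\alpha)^2\big[4N^2+c^2N(N-1)^2\big]\ \ge\ -(16\pi)^2\alpha^2N^3. \tag{1}
$$

As in [B], we have cut off the field energy as well as the interaction. Using the full field energy only increases $H$, so (1) also holds in that convention.

The renormalized Hamiltonian $\widehat H$ is the strong resolvent limit of $H+Q$ as $\Lambda\to\infty$; see [N], and [MM, Theorem 2.4] for all $\mu\ge0$. Uniform lower bounds pass to such limits [RS, Theorem VIII.24]. Hence $\widehat H$ also satisfies (1).

### Previous results

Nelson [N] proved that $\widehat H$ is bounded below. Later treatments of this fact include [GHL, GW, LS, HM]. Two works address the dependence on $\alpha$ and $N$.

* **Bley [B]** proved the first explicit bounds, uniform in $\mu$ and $\Lambda$. His four-parameter family of bounds gives $-C\alpha^2N^3\log^2(\alpha N)$ for large $\alpha$. For small $\alpha$ it gives $-C\alpha^2N^3\log^2N$ if $N\ge2$, and $-C\alpha^2$ if $N=1$. The proof uses a Feynman–Kac formula, the Clark–Ocone formula, the exponential moment estimates of [BT], and a combinatorial Hölder inequality.
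* **Matte and Møller [MM, (1.2)–(1.3)]** proved the best bounds known to us. They obtained $\widehat H\ge-C\alpha^2N^3$ for all $\alpha$ and $N$. For large $\alpha N$ they obtained $\widehat H\ge-(16\pi)^2\alpha^2N^3-C'\alpha N^2$. Here $C$ and $C'$ are universal constants. They also showed that the order $\alpha^2N^3$ is optimal as $\alpha N\to\infty$. Their lower bounds rest on a Feynman–Kac formula, Hilbert-space-valued stochastic integrals, and exponential moment estimates.

### What is new

The main contribution is the proof, which is entirely contained in Sections 2 and 3. It replaces the stochastic analysis with one algebraic identity, (7) below, and imports no estimate from the literature.

The bound is also somewhat stronger. It removes the term $C'\alpha N^2$ and the restriction on $\alpha N$ from the second bound of [MM]. For large $N$ it lowers the coefficient of $\alpha^2N^3$ from $(16\pi)^2$ to $(8\pi c)^2$. Section 4 checks that it implies every bound in Bley's family.

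Several ingredients are adapted from earlier work. Writing the interaction as a divergence and absorbing it into the kinetic energy is the commutator method of Lieb and Yamazaki [LY] for the polaron. The function $\beta$ below is the dressing function of Gross [G] and Nelson [N]. Lemma 2 plays the role of Nelson's estimate on the square of an annihilation operator (see also [GW] and [HM, Appendix C]). The constant $c$ also appears in [B].

## 2. Two lemmas

The first lemma writes a pair potential as the divergence of a bounded vector field.

**Lemma 1.** *Let $f$ be radial with $0\le f(k)\le\alpha/k^2$, and set*
$$
S_j[f](x)=\sum_{m\ne j}\int f(k)\,\frac{k}{k^2}\,\sin\big(k\cdot(x_j-x_m)\big)\,dk.
$$
*Then $S_j[f]$ is $C^1$, and*
$$
\sum_j\nabla_j\cdot S_j[f]=\int f\,(|\rho|^2-N)\,dk,\qquad |S_j[f]|\le4\pi\alpha c\,(N-1).
$$

*Proof.* Since $f$ is integrable, we may differentiate under the integral. The identity then follows from $|\rho|^2-N=\sum_j\sum_{m\ne j}\cos(k\cdot(x_j-x_m))$.

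For the bound, let $y=x_j-x_m$. The $m$-th summand vanishes if $y=0$. Otherwise, in polar coordinates, it equals
$$
4\pi\frac{y}{|y|}\int_0^\Lambda r f(r)\,\varphi(r|y|)\,dr.
$$
Its length is at most $4\pi\alpha\int_0^\infty|\varphi(r|y|)|\,dr/r=4\pi\alpha c$. ∎

The second lemma bounds the square of a field operator. Let $z$ satisfy $\sqrt\omega\,z\in L^2$, so that $z\in L^1$. For bounded $f$, define the shifted operators
$$
b_k=a_k+z(k),\qquad b(f)=\int\overline{f(k)}\,b_k\,dk.
$$
They satisfy the same commutation relations as the $a$'s. If $\eta$ is a finite-particle vector, then $b_k\eta$ and $b_lb_k\eta=b_kb_l\eta$ are integrable $\mathcal F$-valued functions. This justifies the uses of Fubini's theorem below.

We apply $b$ and $\Phi$ to $\mathbb C^3$-valued functions componentwise. Squared norms are summed over components, and the dot product is bilinear.

**Lemma 2.** *Let $g(k)=k\gamma(k)$, where $|\gamma|$ is bounded and radial. Put*
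$$
B=b(g),\qquad \delta=\int\frac{|g|^2}{\omega}\,dk,\qquad J=\iint_{|l|<|k|}\frac{|g(k)|^2|g(l)|^2}{\omega(k)}\,dk\,dl.
$$
*Let $\eta$ be a finite-particle unit vector and let $h=\int\omega\|b_k\eta\|^2dk$. Then, for every $G\in\mathbb R^3$,*
$$
\tfrac12\|(B+B^*-G)\eta\|^2\le\tfrac12\|g\|_2^2+|G|^2+2\delta h+2\sqrt{Jh/3}.
$$

*Proof.* Expand the square. Using $\|B^*\eta\|^2=\|g\|_2^2+\|B\eta\|^2$ and $2|G|\|B\eta\|\le\frac12|G|^2+2\|B\eta\|^2$, we get
$$
\tfrac12\|(B+B^*-G)\eta\|^2\le\tfrac12\|g\|_2^2+|G|^2+3\|B\eta\|^2+|\langle\eta,B\cdot B\,\eta\rangle|. \tag{2}
$$
The three components of $g/\sqrt\omega$ are orthogonal in $L^2$, and each has squared norm $\delta/3$. Bessel's inequality, applied to $k\mapsto\sqrt\omega\,b_k\eta$, therefore gives $3\|B\eta\|^2\le\delta h$.

In the last term of (2), we use symmetry to order the two momenta. With $f_k(l)=g(k)\cdot g(l)\,\mathbf 1_{|l|<|k|}$,
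$$
\langle\eta,B\cdot B\,\eta\rangle=2\iint_{|l|<|k|}\overline{g(k)\cdot g(l)}\,\langle\eta,b_lb_k\eta\rangle\,dk\,dl=2\int\langle b(f_k)^*\eta,\,b_k\eta\rangle\,dk.
$$
The commutation relations and Cauchy–Schwarz give
$$
\|b(f_k)^*\eta\|^2=\|f_k\|_2^2+\|b(f_k)\eta\|^2\le\int|f_k(l)|^2\Big(1+\frac h{\omega(l)}\Big)dl.
$$
Applying Cauchy–Schwarz once more, now in $k$, we find
$$
|\langle\eta,B\cdot B\,\eta\rangle|^2\le4h\iint_{|l|<|k|}\frac{|g(k)\cdot g(l)|^2}{\omega(k)}\Big(1+\frac h{\omega(l)}\Big)dk\,dl=\frac{4h}3\Big(J+\frac{\delta^2h}2\Big).
$$
The factor $1/3$ is the average of the squared cosine of the angle between $k$ and $l$. Hence $|\langle\eta,B\cdot B\,\eta\rangle|\le2\sqrt{Jh/3}+\delta h$. Inserting both bounds in (2) proves the lemma. ∎

## 3. Proof of the theorem

We may assume $\alpha>0$. Set
$$
\kappa=8\pi\alpha,\qquad K=6\kappa N,
$$
and define non-negative radial functions $u$ and $\beta$ by
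$$
u=\frac v\omega,\quad\beta=0\quad\text{for }|k|\le K,\qquad\qquad u=\beta=\frac v{\omega+k^2/2}\quad\text{for }|k|>K.
$$
In both regions,
$$
v=\omega u+\tfrac12k^2\beta,\qquad w:=\omega u^2+k^2\beta u=2uv-\omega u^2\le\frac{v^2}\omega\le\frac\alpha{k^2}. \tag{3}
$$
Integrating over the two regions separately gives
$$
N\int\big(\omega u^2+\tfrac12k^2\beta^2\big)\,dk\le Q+4\pi\alpha NK=Q+3\kappa^2N^2. \tag{4}
$$

We absorb the part $\omega u$ of $v$ into the field energy, and the part $\frac12k^2\beta$ into the kinetic energy. The two terms on the left of (4) will be the main costs of these two operations.

### Step 1. Complete the squares

For each $x$, define
$$
b_k=a_k+u(k)\rho(k),\qquad g_j(k)=ik\,\beta(k)e^{-ik\cdot x_j},\qquad F_j=\Phi(g_j)-2S_j[\omega u^2].
$$
Note that $\nabla_j\cdot g_j=k^2\beta e^{-ik\cdot x_j}$. By expansion and Lemma 1, we have, as quadratic forms on finite-particle vectors,
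$$
\begin{aligned}
\int\omega\,b_k^*b_k\,dk&=H_{\rm f}+\Phi(\omega u\rho)+\int\omega u^2|\rho|^2\,dk,\\
\tfrac12\sum_j\nabla_j\cdot F_j&=\Phi(\tfrac12k^2\beta\rho)-\int\omega u^2(|\rho|^2-N)\,dk.
\end{aligned} \tag{5}
$$
By (3), the right-hand sides add up to $H_{\rm f}+\Phi(v\rho)+N\int\omega u^2\,dk$.

Let $\psi\in\mathcal D$. The components of $F_j$ are symmetric, and $x\mapsto\langle\psi(x),F_j\psi(x)\rangle$ is $C^1$ with compact support. Integration by parts therefore gives
$$
\|(\nabla_j-F_j)\psi\|^2=\|\nabla_j\psi\|^2+\|F_j\psi\|^2+\langle\psi,(\nabla_j\cdot F_j)\psi\rangle. \tag{6}
$$
Combining (5) and (6), we obtain the following identity of forms on $\mathcal D$:
$$
\boxed{\begin{aligned}
H&=\frac12\sum_j(\nabla_j-F_j)^*\cdot(\nabla_j-F_j)+R(x),\\
R(x)&=\int\omega\,b_k^*b_k\,dk-\frac12\sum_jF_j^2-N\int\omega u^2\,dk.
\end{aligned}} \tag{7}
$$
The first term in $H$ is non-negative, and $R(x)$ contains no derivatives in $x$. It suffices to bound $R(x)$ from below on Fock space, for each fixed $x$.

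### Step 2. Estimate the remainder

We apply Lemma 2 with $z=u\rho$ and $g=g_j$. Put $B_j=b(g_j)$. Then
$$
B_j+B_j^*=\Phi(g_j)+2\operatorname{Re}\int\overline{g_j}\,u\rho\,dk=\Phi(g_j)+2S_j[k^2\beta u],
$$
where the term $m=j$ of $\rho$ contributes nothing because $\sin0=0$. By (3) and Lemma 1,
$$
F_j=B_j+B_j^*-G_j,\qquad G_j=2S_j[w],\qquad |G_j|\le c\kappa(N-1).
$$

Next we bound $\delta$ and $J$, which do not depend on $j$ or $x$. Since $\omega\ge|k|$,
$$
|g_j|^2=k^2\beta^2\le\frac{4\alpha}{|k|(2+|k|)^2},\qquad
\int_{|k|>s}\frac{|g_j|^2}\omega\,dk\le\int_s^\infty\frac{2\kappa\,dr}{(2+r)^2}=\frac{2\kappa}{2+s}.
$$
Also $g_j$ vanishes for $|k|\le K$. Hence
$$
\delta\le\frac{2\kappa}K=\frac1{3N},\qquad J\le\int_0^\infty\frac{2\kappa s}{(2+s)^2}\cdot\frac{2\kappa}{2+s}\,ds=\kappa^2.
$$

Now let $\eta$ be a finite-particle unit vector and let $h=\int\omega\|b_k\eta\|^2dk$. Summing Lemma 2 over $j$ gives
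$$
\langle\eta,R(x)\eta\rangle\ge\Big[\frac h3-2\kappa N\sqrt{\frac h3}\,\Big]-c^2\kappa^2N(N-1)^2-N\int\big(\omega u^2+\tfrac12k^2\beta^2\big)\,dk.
$$
The square bracket is at least $-\kappa^2N^2$. Together with (4), this yields
$$
R(x)+Q\ge-\kappa^2\big[4N^2+c^2N(N-1)^2\big].
$$
By (7), the first inequality in (1) holds on the core $\mathcal D$, and hence for $H$. The second follows from $c^2N(N-1)^2\le4N^2(N-1)$. ∎

## 4. The theorem implies Bley's bounds

This section is only a comparison and is not used in the proof.

The three bounds of [B] quoted in Section 1 follow immediately from (1). One can take $C=(16\pi)^2$ when $\alpha\ge e$, and also when $N=1$. For the bound containing $\log^2N$, one can take $C=(16\pi/\log2)^2$.

The general bound in [B, Section 2.3] has the form $H+Q\ge-M$, where $M$ depends on parameters $p>1$, $\varepsilon>0$, $0\le\phi<1$ and $1<\theta<2$. Discarding non-negative terms of $M$, and using $p>1$ and $(1-\theta/2)^{-1}>2$, we have
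$$
M\ge4\kappa^2N^2\big[c^2(N-1)+D_\varepsilon^2+2B_\theta F_\theta^2\,\varepsilon^{1-\theta/2}\big].
$$
With $t=1-\phi$ and $s=(\theta-1)/2$, Bley's constants are
$$
D_\varepsilon=\frac{2^\phi\|\varphi\|_\infty\Gamma(1+t)}{t\,\varepsilon^{t}},\qquad
B_\theta=\frac{\theta\,\Gamma(1-s)}{2^{\theta/2}\,\Gamma(3/2)},\qquad
F_\theta=\frac{\|r^{\theta/2}\varphi(r)\|_\infty}{\sqrt2}\int_0^\infty\frac{r^{-s}\,dr}{1+r/2}.
$$
The last integral equals $2^{1-s}\pi/\sin(\pi s)$, and $\varphi(2)>2/5$. Thus $F_\theta\ge4\pi/5>2$. Also $B_\theta\ge1/2$. There are now two cases.

* If $\varepsilon\ge1/16$, then $\varepsilon^{1-\theta/2}\ge1/4$, so $2B_\theta F_\theta^2\varepsilon^{1-\theta/2}\ge1$.
* If $\varepsilon<1/16$, then $\varepsilon^{-t}/t\ge e\log16>7$. Since $\Gamma(1+t)\ge1/2$, we get $D_\varepsilon>1$.

So $M\ge\kappa^2[4N^2+4c^2N^2(N-1)]$ for every choice of the parameters. Therefore (1) implies the whole family.

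## References

**[B]** G. A. Bley, *A lower bound on the renormalized Nelson model*, arXiv:1609.08590.

**[BT]** G. A. Bley and L. E. Thomas, *Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory*, Comm. Math. Phys. 350 (2017), 79–103.

**[G]** E. P. Gross, *Particle-like solutions in field theory*, Ann. Phys. 19 (1962), 219–233.

**[GHL]** M. Gubinelli, F. Hiroshima and J. Lőrinczi, *Ultraviolet renormalization of the Nelson Hamiltonian through functional integration*, J. Funct. Anal. 267 (2014), 3125–3153; arXiv:1304.6662.

**[GW]** M. Griesemer and A. Wünsch, *On the domain of the Nelson Hamiltonian*, arXiv:1711.10916.

**[HM]** F. Hiroshima and O. Matte, *Ground states and associated path measures in the renormalized Nelson model*, arXiv:1903.12024.

**[LS]** J. Lampart and J. Schmidt, *On Nelson-type Hamiltonians and abstract boundary conditions*, Comm. Math. Phys. 367 (2019), 629–663.

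**[LY]** E. H. Lieb and K. Yamazaki, *Ground-state energy and effective mass of the polaron*, Phys. Rev. 111 (1958), 728–733.

**[MM]** O. Matte and J. S. Møller, *Feynman–Kac formulas for the ultra-violet renormalized Nelson model*, Astérisque 404 (2018); arXiv:1701.02600 (whose numbering we follow).

**[N]** E. Nelson, *Interaction of nonrelativistic particles with a quantized scalar field*, J. Math. Phys. 5 (1964), 1190–1197.

**[RS]** M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.
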